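# Failure of polynomial-rate Gaussian fluctuations for critical XY models: hyperscaling via Lee–Yang theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a magnetic field, the total spin of a ferromagnetic XY model is asymptotically Gaussian at a polynomial rate. We show that no such rate is possible at criticality below the upper critical dimension. If the zero-field two-point function on $\mathbb Z^d$ is $|x|^{-p+o(1)}$ with $0<p<d/2$, then neither the normalized fourth cumulant of the magnetization nor its Kolmogorov–Smirnov distance from the Gaussian is bounded by a negative power of the system size. Equivalently, the first Lee–Yang zero obeys the hyperscaling law along a sequence of scales.

For the critical chain with couplings $|x|^{-1-\alpha}$, $1/2<\alpha<1$, the result is unconditional. For the nearest-neighbour model on $\mathbb Z^3$ it gives the scaling relation $y_h=(5-\eta)/2$, provided that these exponents exist and $\eta<1/2$. No small parameter is involved. The main ingredient is a Cauchy–Schwarz inequality for Ginibre's duplicated system, which carries lower bounds on energy correlations from small scales to large ones.

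## 1. Introduction

### 1.1. Gaussian fluctuations and the critical point

Dinh, Ghosh, Tran and Tran [DGTT] proved that the magnetization of the XY ferromagnet in a field satisfies a central limit theorem (CLT) with rate $|\Lambda|^{-1/2}\log|\Lambda|$. Their quantitative Marcinkiewicz theorem converts a zero-free disk for the characteristic function into such a rate. The deciding quantity is the radius of the disk multiplied by the standard deviation.

At a critical point the disk shrinks and the standard deviation grows anomalously. The *hyperscaling* hypothesis says that, below the upper critical dimension, these two effects have the same exponent and cancel. One of the two inequalities follows at once from the Lee–Yang theorem. The other requires a lower bound on the fourth cumulant, and it is false in high dimensions [Ai, Fr]. We prove this second inequality for XY models.

### 1.2. XY models and Lee–Yang zeros

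**Definition 1.1.** Let $J:\mathbb Z^d\setminus\{0\}\to[0,\infty)$ be summable, invariant under permutations and sign changes of the coordinates, and nonincreasing in each $|x_i|$, with $J(e_1)>0$. The XY model on a finite set $V$ has density proportional to
$$\exp\Big(\sum_{\{x,y\}\subset V}J(x-y)\cos(\theta_x-\theta_y)\Big).$$
We write $\langle\cdot\rangle$ for its limit as $V\uparrow\mathbb Z^d$, which exists and has the lattice symmetries by Ginibre's inequality. We put $\psi_x=e^{i\theta_x}$ and $G(x,y)=G(x-y)=\langle\psi_x\bar\psi_y\rangle$.

**Model 1.2 (below the upper critical dimension).** For some $0<p<d/2$, we have $G(x)=|x|^{-p+o(1)}$ as $|x|\to\infty$.

Let $\Lambda_L=(-L,L]^d\cap\mathbb Z^d$, let $M_L=\sum_{x\in\Lambda_L}\cos\theta_x$, and let $\sigma_L^2$ be its variance. The renormalized coupling is
$$g(L)=\tfrac23\big(3-\langle M_L^4\rangle/\sigma_L^4\big).$$
The first Lee–Yang zero $z_L$ is the smallest positive zero of $z\mapsto\langle e^{izM_L}\rangle$.

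**Theorem 1.3 (hyperscaling).** *In Model 1.2, for every $\varepsilon>0$ there is $\tau>0$ such that, for all large $L$, some integer $\ell\in[L^\tau,L]$ satisfies $g(\ell)\ge\ell^{-\varepsilon}$.*

**Corollary 1.4.** *In Model 1.2,*
$$\limsup_{L\to\infty}\frac{\log \mathrm d_{KS}\big(M_L/\sigma_L,\,N(0,1)\big)}{\log L}=0,\qquad \limsup_{L\to\infty}\frac{\log(1/z_L)}{\log L}=d-\frac p2 .$$

The case $d=3$, $p=1+\eta$ reads as follows.

**Corollary 1.5 (three dimensions).** *Suppose that the critical nearest-neighbour XY model on $\mathbb Z^3$ has $G(x)=|x|^{-1-\eta+o(1)}$ with $0\le\eta<1/2$. Then its magnetization satisfies no CLT with rate $O(|\Lambda|^{-\varepsilon})$, for any $\varepsilon>0$. If moreover $z_L=L^{-y_h+o(1)}$, then $y_h=(5-\eta)/2$.*

The predicted value is $\eta\approx0.038$. For long-range chains we can verify the hypothesis of Model 1.2.

**Theorem 1.6 (long-range chains).** *Let $d=1$ and $J(x)=\beta|x|^{-1-\alpha}$, with $1/2<\alpha<1$. Then $\beta_c=\sup\{\beta:\sum_xG(x)<\infty\}$ lies in $(0,\infty)$. At $\beta_c$, Theorem 1.3 and Corollary 1.4 hold with $p=1-\alpha$. In particular, the second limit superior in Corollary 1.4 equals $(1+\alpha)/2$.*

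The threshold $p=d/2$ is the natural one, since for $d/2<p<d$ the tree diagram bound [Ai, Fr] makes $g$ polynomially small.

For Ising spins, stronger results in $d=3$ appeared very recently. They include Huang's one-bubble inequality and non-Gaussian scaling limits, and the scaling relations of Li, Mei and Xia; see [LMX] and the references there. That work uses random currents, the GHS inequality and other tools specific to one-component spins, and none of it is used here. For continuous spins, Slade [Sl] obtained non-classical exponents for weakly coupled long-range models close to the upper critical dimension. We know of no earlier non-perturbative proof of hyperscaling for the XY models in Corollary 1.5 or Theorem 1.6.

Our results have two limitations. They concern exponents, so they do not exclude a CLT whose rate is slower than every power. Also, on $\mathbb Z^3$ the existence of $\eta$ and the bound $\eta<1/2$ are assumed.

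### 1.3. Outline of the argument

In the random walk representation, $g$ measures how much one walk lowers the two-point function by weakening the couplings along its trace. To bound this effect from below, we must show that a single microscopic coupling has a macroscopic influence of the largest possible order.

We argue by contradiction. If $g$ is polynomially small, Lee–Yang theory gives Wick's rule with polynomial accuracy, even in the presence of an energy insertion (Section 3). The Cauchy–Schwarz inequality (2.2) then shows that an influence present at one scale persists at all larger scales, and (2.1) transfers this influence to a single edge (Section 4). Summing along the walk gives $g(L)\ge L^{-o(1)}$ (Section 5).

## 2. The technical tools: duplication, random walks and zeros

For a finite set $Q$, let $\psi(Q)$ be the *average* of $\psi$ over $Q$. A set appearing as an argument of a kernel, as in $G(Q,y)$, also denotes an average. Put
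$$E_{ab}=\cos(\theta_a-\theta_b),\qquad X_R=|\psi(\Lambda_R)|^2 .$$
By rotation invariance, $g(R)=2-\langle X_R^2\rangle/\langle X_R\rangle^2$. An *edge* is a pair $e=\{u,u+e_i\}$, and we call $u=u(e)$ its base point.

A *weakening* is a finitely supported family $q_e\in[0,1]$ indexed by edges. In the state $\langle\cdot\rangle_q$, the coupling on $e$ is multiplied by $1-q_e$. Propositions 2.1, 2.2 and 2.4 hold for all ferromagnetic couplings, and in particular in these states. The four propositions are proved in the Appendix.

**Proposition 2.1 (duplication).** *Let $X$ be a positive multiple of $|\psi(Q)|^2$. For finitely supported integer vectors $n$, put $c(n)=\langle\cos n\cdot\theta\rangle$ and $D(n)=\mathrm{Cov}(\cos n\cdot\theta,X)$. Then*
$$c(n)^2c(n')^2\le c(n+n')c(n-n'),\qquad |D(n)c(n')-c(n)D(n')|^2\le D(n+n')D(n-n').\tag{2.1}$$
*Let primes on observables denote an independent copy, and set $\mathcal B(P)=\mathbb E[(E_{ab}-E'_{ab})P]$. For every real continuous local function $Y$,*
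$$\mathcal B\big((X-X')\,Y(\psi\bar\psi')\big)^2\le 2\,\mathrm{Cov}(E_{ab},X)\;\mathcal B\big((X-X')\,Y(\psi\psi')\,Y(\psi\bar\psi')\big).\tag{2.2}$$

The products of fields in (2.2) are taken site by site. The proof uses Ginibre's change of variables [Gi], which also gives his inequality $\mathrm{Cov}(\cos n\cdot\theta,\cos n'\cdot\theta)\ge0$. Thus expectations of monomials in $\psi,\bar\psi$ increase with the couplings. The first inequality in (2.1) has an analogue for Gaussians on lattices [RS]. Our use of the second is a quantitative relative of an argument in [MMP].

The next statement is the classical Gaussian inequality, in the form given by the method of [BFS].

**Proposition 2.2.** *For every monomial $F$ in $\psi,\bar\psi$, we have $0\le\langle\psi_xF\rangle\le\sum_yG(x,y)\langle\partial F/\partial\bar\psi_y\rangle$. Consequently, moments are bounded by their Wick values, and*
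$$0\le\mathrm{Cov}(E_{ab},F)\le\frac12\sum_{x,y}\big[G(a,x)G(b,y)+G(a,y)G(b,x)\big]\Big\langle\frac{\partial^2F}{\partial\psi_x\,\partial\bar\psi_y}\Big\rangle .\tag{2.3}$$

In a weakened state, these bounds remain true with the larger, unweakened $G$. From now on $G$ denotes the unweakened function.

**Proposition 2.3 (random weakening).** *Let $X=|\psi(Q)|^2$ and let $\mathcal E$ be a finite set of edges. There is a random weakening $q$, supported on $\mathcal E$, such that for all $e,e'\in\mathcal E$:*

1. $\langle X^2\rangle\le2\langle X\rangle\,\mathbb E\langle X\rangle_q$;
2. $\langle X\rangle\,\mathbb Eq_e\ge G(e_1)\,\mathrm{Cov}(E_e,X)$;
3. $\langle X\rangle\,\mathbb Eq_eq_{e'}\le2\max_{u\in e,\,v\in e'}G(Q,u)G(u,v)G(v,Q)$.

**Proposition 2.4 (zeros).** *Let $W=\sum_{x\in Q}(h_x\psi_x+k_x\bar\psi_x)$ with all $h_x,k_x>0$, and let $a,b\in Q$. Then*
$$\langle e^{zW}\rangle=\prod_j(1+z^2/\zeta_j^2),\qquad 0<\zeta_1\le\zeta_2\le\cdots .$$
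*In particular, the cumulants satisfy $\kappa_4(W)=-12\sum_j\zeta_j^{-4}$ and $|\kappa_n(W)|\le C_n|\kappa_4(W)|^{n/4}$ for $n\ge3$. Moreover, $H(z)=\langle E_{ab}e^{zW}\rangle/\langle e^{zW}\rangle$ satisfies $|H(z)|\le3H(|z|)$ for $|z|\le\zeta_1/2$.*

We also use the Messager–Miracle-Solé inequality [MM]: $G(x)$ is nonincreasing in each $|x_i|$. Its proof is recalled in the Appendix.

## 3. Wick's rule under a polynomial CLT

### 3.1. The standing assumption

Suppose that Theorem 1.3 fails. Then there are $\varepsilon>0$ and a sequence $L\to\infty$ along which, for every fixed $\tau>0$, eventually
$$g(\ell)\le\ell^{-\varepsilon}\quad\text{for all }\ell\in[L^\tau,L].\tag{3.1}$$
We assume this until the end of Section 5.1.

All objects may depend on $L$. A *scale* is a sequence of powers of two lying in $[L^\tau,L]$, for some fixed $\tau>0$. We write $A\preccurlyeq B$ if $A\le L^{o(1)}B$, and $A\approx B$ if also $B\preccurlyeq A$. Our statements hold for arbitrary sequences of weakenings and points, so they are uniform in these choices.

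Put $\rho(x)=(1+|x|)^{-p}$. Since $G>0$, we have $G(x)\approx\rho(x)$ uniformly for $|x|=O(L)$. Fix $t>2$ with $tp<d$. For a cube $Q\subset\Lambda_L$ of side $r$ and for $|y|=O(L)$,
$$\Big(\operatorname*{avg}_{x\in Q}G(x,y)^t\Big)^{1/t}\preccurlyeq r^{-p},\qquad \min_{Q\times Q}G\succcurlyeq r^{-p},\qquad G(\Lambda_r,y)\preccurlyeq\min\{r^{-p},\rho(y)\}.\tag{3.2}$$

For fixed $\delta>0$, a weakening supported in $\Lambda_{2L}$ is called *$\delta$-small* if
$$\sum_eq_e\,\rho(u(e))\le L^{-\delta}.$$
This includes $q=0$.

### 3.2. Wick's rule with an energy insertion

Given a weakening $q$ and sites $a,b$, let $F_n=\prod_{i=1}^n\psi_{x_i}\bar\psi_{y_i}$. Define the following functions of its $2n$ points:
$$S_n=\langle F_n\rangle_q,\qquad T_n=\mathrm{Cov}_q(E_{ab},F_n),\qquad w=T_1 .$$
The kernel $w$ is symmetric and nonnegative. The Wick approximations of $S_n$ and $T_n$ are
$$S_n^0=\operatorname{per}\big[G(x_i,y_j)\big],\qquad T_n^0=\frac{d}{d\lambda}\Big|_{\lambda=0}\operatorname{per}\big[(G+\lambda w)(x_i,y_j)\big].$$
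Norms below refer to the uniform probability measure on $\Lambda_R^{2n}$.

**Lemma 3.1.** *Fix $\delta>0$. There is $c>0$ with the following property. Let $R$ be a scale, let $q$ be $\delta$-small, and let $a,b\in\Lambda_R$. There is a power of two $m\le R^{1-c}$ such that, if $\Pi$ averages each variable over the dyadic cubes of side $m$, then for $n\le3$,*
$$\|S_n-\Pi S_n^0\|_2+\|S_n^0-\Pi S_n^0\|_2\preccurlyeq R^{-np-c},\tag{3.3}$$
$$\|T_n\|_2+\|T_n^0\|_2\preccurlyeq R^{-(n+1)p},\qquad\|\Pi(T_n-T_n^0)\|_2\preccurlyeq R^{-(n+1)p-c}.\tag{3.4}$$

*Proof.* Let $\gamma=\min\{\varepsilon,\delta,1\}$, and choose $m$ so that $R/m$ is within a factor two of $R^{\gamma/(120d)}$. Proposition 2.2 and (3.2) give $0\le S_n\le S_n^0$, the bound $\|S_n^0\|_t\preccurlyeq R^{-np}$, and the first estimate in (3.4).

*Step 1: moments.* Apply Proposition 2.4 to $\psi(\Lambda_R)+\bar\psi(\Lambda_R)$ and use (3.1). This gives $\langle X_R^n\rangle=n!\langle X_R\rangle^n(1+O(R^{-\varepsilon}))$. By (2.3) and (3.2),
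$$\langle X_R^n\rangle-\langle X_R^n\rangle_q=J(e_1)\int_0^1\sum_eq_e\,\mathrm{Cov}_{\lambda q}(E_e,X_R^n)\,d\lambda\preccurlyeq R^{-np}\sum_eq_e\,\rho(u(e)).$$
Therefore
$$\|S_n^0-S_n\|_1=n!\langle X_R\rangle^n-\langle X_R^n\rangle_q\preccurlyeq R^{-np-\gamma}.\tag{3.5}$$

*Step 2: smoothing.* Let $A=R^{-p}(R/m)^{1/2}$ and $\tilde G=\min\{G,A\}$. Along every coordinate line, $\tilde G$ is unimodal and so has variation at most $2A$. Hence $\|\tilde G-\Pi\tilde G\|_1\le CAm/R$. Also $\|G-\tilde G\|_1\le A^{1-t}\|G\|_t^t$. Since $S_n^0$ is a sum of tensor products of $G$, it follows that
$$\|S_n^0-\Pi S_n^0\|_1\preccurlyeq R^{-np}(m/R)^{1/2}.$$
Interpolating this bound and (3.5) with the $L^t$ bound proves (3.3).

*Step 3: the insertion.* Fix dyadic cubes $Q_1,\dots,Q_{2n}\subset\Lambda_R$ of side $m$. Let $U_i=R^{p/2}|\Lambda_R|^{-1}\sum_{x\in Q_i}\psi_x$ for $i\le n$, and use the same formula with $\bar\psi$ for $i>n$.

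Consider any $W$ as in Proposition 2.4, with $Q=\Lambda_R$ and coefficients at most $7R^{p/2}/|\Lambda_R|$. All expectations in this step are in the state $\langle\cdot\rangle_q$. By (3.5), $|\kappa_4(W)|\preccurlyeq R^{-\gamma}$. So for large $L$ we have $\zeta_1\ge2r$, where $r=R^{\gamma/5}$.

The function $\Phi(z)=(H(z)-H(0))/z^2$ is even and holomorphic on $|z|\le r$. Summing (2.3) over the exponential series gives $0\le\Phi\preccurlyeq R^{-p}$ on the real axis. On the circle $|z|=r$, Proposition 2.4 gives
$$|\Phi|\le4r^{-2}+3\Phi(r)\le1 .$$

Apply the two-constants theorem in the upper and lower half-disks. Seen from a point with $|z|=\sqrt r$, the semicircle has harmonic measure $O(r^{-1/2})$. Hence $|\Phi(z)|\preccurlyeq R^{-p}$ on $|z|=\sqrt r$. Cauchy's estimate now bounds the joint cumulants:
$$|\kappa(E_{ab},\underbrace{W,\dots,W}_j)|\preccurlyeq R^{-p-\gamma/10}\qquad(3\le j\le6).$$
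By continuity, this holds when $W$ is any sum of some of the $U_i$. By polarization, it holds for $\kappa(E_{ab},(U_i)_{i\in I})$ whenever $|I|\ge3$.

Finally, we use the identity
$$\mathrm{Cov}_q\Big(E_{ab},\prod_iU_i\Big)=\sum_{I\ne\emptyset}\kappa\big(E_{ab},(U_i)_{i\in I}\big)\Big\langle\prod_{i\notin I}U_i\Big\rangle_q .$$
By rotation invariance, the only nonzero terms with $|I|\le2$ pair one $\psi$ with one $\bar\psi$. By (3.5), they reproduce the contribution of $T_n^0$ up to an error $\preccurlyeq R^{-p-\gamma}$. Undoing the normalization gives
$$\|\Pi(T_n-T_n^0)\|_\infty\preccurlyeq(R/m)^{6d}R^{-(n+1)p-\gamma/10}\approx R^{-(n+1)p-\gamma/20}.\qquad\square$$

## 4. Lower bounds on energy correlations

### 4.1. Propagation across scales

By (2.3), we always have $\mathrm{Cov}_q(E_{ab},X_R)\preccurlyeq R^{-2p}$. The next proposition says that once this bound is attained, it remains attained.

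**Proposition 4.1.** *Let $q$ be $\delta$-small, let $\ell\le R$ be scales, and let $a,b\in\Lambda_\ell$. If $\mathrm{Cov}_q(E_{ab},X_\ell)\succcurlyeq\ell^{-2p}$, then $\mathrm{Cov}_q(E_{ab},X_R)\succcurlyeq R^{-2p}$.*

*Proof.* Let $\nu=c/(16d)$, with $c$ from Lemma 3.1. After inserting a bounded number of intermediate scales, we may assume that $\ell\ge R^{1-\nu}$. Write $\Lambda=\Lambda_R$ and $X=X_R$.

Suppose that, along a subsequence,
$$w(\Lambda,\Lambda)\le R^{-2p-s}\tag{4.1}$$
for a fixed $s>0$. We may take $s\le\min\{8p\nu,c\}$. Let $r$ be a power of two within a factor two of $\ell R^{-s/(8p)}$. Let $Q$ be either $\Lambda_\ell$ or one of its dyadic subcubes of side $r$.

We apply (2.2) with $Y(f)=|f(Q)|^2$. Put
$$P_1=(X-X')\,Y(\psi\bar\psi'),\qquad P_2=(X-X')\,Y(\psi\psi')\,Y(\psi\bar\psi').$$

*Step 1: reduction to Wick's rule.* Each $P_j$ is a difference of two averages of products $F\tilde F'$, where $F$ and $\tilde F$ are monomials. Two points are averaged over $\Lambda$ and $2j$ points over $Q$. Each averaging variable appears at most once in each copy. We have
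$$\mathcal B(F\tilde F')=\mathrm{Cov}_q(E_{ab},F)\langle\tilde F\rangle_q-\langle F\rangle_q\,\mathrm{Cov}_q(E_{ab},\tilde F).$$
Thus $\mathcal B(P_j)$ is a signed sum of averages of $T_nS_{n'}$, with $n+n'=2j+1$ and $n,n'\le3$. Let $\mathcal B^0(P_j)$ be the same expression with $T_n^0S_{n'}^0$ in place of $T_nS_{n'}$.

To compare the two, write
$$TS-T^0S^0=T(S-\Pi S^0)+T^0(\Pi S^0-S^0)+(T-T^0)\,\Pi S^0 .$$
Since $Q$ is a union of dyadic cubes of side $m$, we may replace $T-T^0$ by $\Pi(T-T^0)$ when averaging the last term. Passing from averages over $\Lambda$ to averages over $Q$ costs a factor at most $(|\Lambda|/|Q|)^4\preccurlyeq R^{8d\nu}=R^{c/2}$. Lemma 3.1 and Cauchy–Schwarz therefore give
$$|\mathcal B(P_j)-\mathcal B^0(P_j)|\preccurlyeq R^{-(2j+2)p-c/2}.\tag{4.2}$$
The quantity $\mathcal B^0$ is computed by Wick's rule, with covariance $G+\lambda w$ in the first copy and $G-\lambda w$ in the second, followed by differentiation at $\lambda=0$.

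*Step 2: the size of $\mathcal B^0(P_2)$.* First take the pairings in which the two factors of $X$, or of $X'$, are paired with each other. Their total is $2\lambda w(\Lambda,\Lambda)$ times the Wick value of $Y(\psi\psi')Y(\psi\bar\psi')$. Its derivative at zero thus contains $w(\Lambda,\Lambda)\preccurlyeq R^{-2p}$ and four lines $G$ between points of $Q$.

Every other pairing has two lines from $\Lambda$ to $Q$ and three lines between points of $Q$. After differentiation, exactly one of these lines is $w$. By (2.3) and (3.2), the normalized $L^2$ norms on $Q$ or $Q^2$ satisfy
$$\|G(\Lambda,\cdot)\|\preccurlyeq R^{-p},\quad\|w(\Lambda,\cdot)\|\preccurlyeq R^{-p}r^{-p},\quad\|G\|\preccurlyeq r^{-p},\quad\|w\|\preccurlyeq r^{-2p}.$$
Lines in the same copy involve disjoint variables. Cauchy–Schwarz between the two copies therefore bounds every term by the product of the norms of its lines. Together with (4.2), this gives
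$$\mathcal B(P_2)\preccurlyeq R^{-2p}r^{-4p}.\tag{4.3}$$

*Step 3: the value of $\mathcal B^0(P_1)$.* Put $\mu_u=G(\Lambda,u)$, so that $\mu_u\approx R^{-p}$ on $\Lambda$. Wick's rule gives
$$\tfrac12\mathcal B^0(P_1)=w(\Lambda,\Lambda)\operatorname*{avg}_{u,v\in Q}G(u,v)^2+K(Q)-I(Q),$$
where
$$I(Q)=\operatorname*{avg}_{u,v\in Q}\mu_u\mu_v\,w(u,v)\approx R^{-2p}\,w(Q,Q),$$
$$K(Q)=2\operatorname*{avg}_{u,v\in Q}w(u,\Lambda)\,G(u,v)\,\mu_v\approx R^{-p}(\operatorname{side}Q)^{-p}\,w(Q,\Lambda).$$
Combining (2.2) with (4.1)–(4.3), we obtain, for all the cubes $Q$ considered,
$$|I(Q)-K(Q)|\preccurlyeq R^{-2p-s/2}r^{-2p}+R^{-4p-c/2}\preccurlyeq R^{-2p}\ell^{-2p}R^{-s/4}.\tag{4.4}$$

*Step 4: the contradiction.* First take $Q=\Lambda_\ell$. By hypothesis, $I(Q)\succcurlyeq R^{-2p}\ell^{-2p}$. So (4.4) forces
$$w(\Lambda_\ell,\Lambda)\succcurlyeq R^{-p}\ell^{-p}.$$
Now average over the subcubes of side $r$. The last bound gives
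$$\operatorname*{avg}_QK(Q)\succcurlyeq R^{-2p}\ell^{-p}r^{-p}\approx R^{-2p}\ell^{-2p}R^{s/8}.$$
On the other hand, (2.3), Cauchy–Schwarz and (3.2) give
$$\operatorname*{avg}_QI(Q)\preccurlyeq R^{-2p}\operatorname*{avg}_QG(a,Q)G(b,Q)\preccurlyeq R^{-2p}\ell^{-2p}.$$
These two estimates contradict (4.4). $\square$

### 4.2. A single edge

**Proposition 4.2.** *For every scale $R$ and every edge $e=\{0,e_i\}$, we have $\mathrm{Cov}(E_e,X_R)\succcurlyeq R^{-2p}$.*

*Proof.* Fix $\tau\in(0,1/2)$, and let $\ell$ be a power of two within a factor two of $R^\tau$. By (3.1),
$$\operatorname*{avg}_{a,b\in\Lambda_\ell}\mathrm{Cov}(E_{ab},X_\ell)=\mathrm{Var}(X_\ell)=(1-g(\ell))\langle X_\ell\rangle^2\approx\ell^{-2p}.$$
Choose $a,b$ attaining at least this average. Apply Proposition 4.1 with $q=0$ and outer scale $R/2$. In the notation of Proposition 2.1, with $X=X_{R/2}/\langle X_{R/2}\rangle$, we get
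$$D(\mathbf 1_a-\mathbf 1_b)\succcurlyeq R^{-p}.$$

We now transfer this bound to an edge. Let $\mathcal A_k$ be the set of sums of $2^k$ vectors $\mathbf 1_x-\mathbf 1_y$ with $x,y\in\Lambda_\ell$, where $x=y$ is allowed. Put $\Delta_k=\max_{\mathcal A_k}D$, so that $\Delta_k\le2$. Let $D_*$ be the maximum of $\mathrm{Cov}(E_{e'},X)$ over the edges $e'\subset\Lambda_\ell$. Below, $C_k$ denotes constants independent of $\tau$ and $L$.

The first inequality in (2.1) gives $c(n+n')\ge c(n)^2c(n')^2$. By induction, $c\ge\ell^{-C_k}$ on $\mathcal A_k$. If $n,n'\in\mathcal A_k$ differ by moving one of the points along an edge of $\Lambda_\ell$, the second inequality gives
$$\Big|\frac{D(n)}{c(n)}-\frac{D(n')}{c(n')}\Big|\le\ell^{C_k}\sqrt{D_*\Delta_{k+1}} .$$
Every $n\in\mathcal A_k$ can be brought to $0$ in at most $2^{k+1}d\ell$ such moves, and $D(0)=0$. Hence $\Delta_k\le\ell^{C_k}\sqrt{D_*\Delta_{k+1}}$. Iterating $k$ times,
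$$R^{-p}\preccurlyeq\Delta_0\le\ell^{C_k}D_*^{\,1-2^{-k}}.$$

Translate the maximizing edge to the origin, and permute the coordinates so that it becomes $e$. The image of $\Lambda_{R/2}$ lies in $\Lambda_R$, and $\mathrm{Cov}(E_e,\psi_x\bar\psi_y)\ge0$ for all $x,y$. Therefore
$$\mathrm{Cov}(E_e,X_R)\ge4^{-d}\langle X_{R/2}\rangle D_*\succcurlyeq R^{-p}\,R^{-(p+C_k\tau)/(1-2^{-k})}.$$
The left side does not depend on $\tau$ or $k$. Let $\tau\to0$ and then $k\to\infty$. $\square$

### 4.3. Stability under weakening

**Proposition 4.3.** *For every scale $R$, every $\delta$-small $q$ and every edge $e=\{0,e_i\}$, we have $\mathrm{Cov}_q(E_e,X_R)\succcurlyeq R^{-2p}$.*

*Proof.* Choose a scale $\ell\le\min\{R,L^{\delta/(4p)}\}$. Let $F$ be a monomial of degree at most four, supported in $\Lambda_\ell$. Integrating (2.3) along $\lambda q$, $0\le\lambda\le1$, gives
$$0\le\langle F\rangle-\langle F\rangle_q\le C\sum_{e'}q_{e'}\max_{u\in e',\,x\in\Lambda_\ell}G(u,x)\preccurlyeq\ell^pL^{-\delta}\le\ell^{-3p}.$$
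So $\mathrm{Cov}_q(E_e,X_\ell)$ differs from $\mathrm{Cov}(E_e,X_\ell)$ by an amount $\preccurlyeq\ell^{-3p}$. By Proposition 4.2, $\mathrm{Cov}_q(E_e,X_\ell)\succcurlyeq\ell^{-2p}$. Now apply Proposition 4.1. $\square$

## 5. Hyperscaling for XY models

### 5.1. Proof of Theorem 1.3

Let $R$ be the largest power of two with $2R\le L$, and put $\delta=\varepsilon/3$. Apply Proposition 2.3 with $X=X_{2R}$, and with $\mathcal E$ the set of edges whose base point lies in $\Lambda_R$.

For $e\in\mathcal E$ we have $u(e)+\Lambda_R\subset\Lambda_{2R}$. Hence Proposition 4.2, translation invariance and (2.3) give $\mathrm{Cov}(E_e,X)\succcurlyeq L^{-2p}$. Since $\langle X\rangle\approx L^{-p}$, parts 2 and 3 of Proposition 2.3 yield
$$\mathbb Eq_e\succcurlyeq L^{-p},\qquad\mathbb Eq_eq_{e'}\preccurlyeq L^{-p}\rho\big(u(e)-u(e')\big).$$
Put $V(e)=\sum_{e'}q_{e'}\,\rho(u(e)-u(e'))$. Then
$$\mathbb E\sum_eq_e\succcurlyeq L^{d-p},\qquad\mathbb E\sum_eq_eV(e)\preccurlyeq L^{d-p}L^{d-2p}.$$
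Call $e$ *good* if $V(e)\le L^{d-2p+\delta}$, and let $\tilde q_e=q_e\mathbf 1\{e\text{ is good}\}$. Markov's inequality shows that
$$\mathbb E\sum_e\tilde q_e\succcurlyeq L^{d-p}.$$

Let $\lambda_0=L^{-(d-2p)-2\delta}$, which is at most $1$. Suppose that $e$ is good and $\lambda\le\lambda_0$. Then $\lambda\tilde q$ becomes $\delta$-small when $u(e)$ is translated to the origin. By Proposition 4.3, $\mathrm{Cov}_{\lambda\tilde q}(E_e,X)\succcurlyeq L^{-2p}$, uniformly in $e$, $\lambda$ and $q$.

Since $q\ge\lambda_0\tilde q$, Ginibre's inequality gives
$$\langle X\rangle-\langle X\rangle_q\ge J(e_1)\int_0^{\lambda_0}\sum_e\tilde q_e\,\mathrm{Cov}_{\lambda\tilde q}(E_e,X)\,d\lambda\succcurlyeq\lambda_0L^{-2p}\sum_e\tilde q_e .$$
By part 1 of Proposition 2.3,
$$g(2R)\ge\frac{2\,\mathbb E\big[\langle X\rangle-\langle X\rangle_q\big]}{\langle X\rangle}\succcurlyeq L^p\cdot\lambda_0L^{-2p}\cdot L^{d-p}=L^{-2\varepsilon/3}.$$
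This contradicts (3.1). $\square$

### 5.2. Proof of Corollary 1.4

Apply Proposition 2.4 to $W=M_L/\sigma_L$. Then $\zeta_1=\sigma_Lz_L$, $\sum_j\zeta_j^{-2}=1/2$ and $\sum_j\zeta_j^{-4}=g(L)/8$. Hence
$$\sqrt2\le\sigma_Lz_L\le2\,g(L)^{-1/2}.$$
Since $\sigma_L=L^{d-p/2+o(1)}$, Theorem 1.3 gives the second assertion.

The product formula also gives $\langle e^{zW}\rangle\le e^{z^2/2}$ for real $z$. Writing $\mathrm d_L$ for the Kolmogorov–Smirnov distance, we obtain
$$\tfrac32g(L)\le\int_{\mathbb R}4|x|^3\min\{\mathrm d_L,\,2e^{-x^2/2}\}\,dx\le C\sqrt{\mathrm d_L}.$$
The first assertion follows. $\square$

### 5.3. Proof of Theorem 1.6

It suffices to show that $G(n)\asymp n^{\alpha-1}$ at $\beta_c$. The argument is the standard one for percolation and Ising models; compare [DT, Pa].

For a finite set $S\ni0$, let $G_S$ be the two-point function of the model on $S$, and put
$$\phi_\beta(S)=\tfrac12\sum_{u\in S,\,v\notin S}G_S(0,u)\,J(u-v).$$
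If $\phi_\beta(S)<1$, the Simon–Lieb inequality (A.3) bounds $\sum_xG(x)$ by $|S|/(1-\phi_\beta(S))$. It likewise bounds the susceptibility uniformly on all large tori with periodized couplings. Conversely, if $\sum_xG(x)<\infty$, then $\phi_\beta(\Lambda_n)\to0$ by dominated convergence. Thus $\beta_c>0$, and the torus susceptibilities are bounded for each $\beta<\beta_c$.

The periodized couplings are reflection positive. The infrared bound [FILS] states that, on even tori, $\hat G(k)\le C/(\beta|k|^\alpha)$ for $0<|k|\le\pi$. For $\beta<\beta_c$ the zero mode is negligible as the torus grows, and torus correlations dominate free ones. Hence
$$\sum_{x,y\in\Lambda_n}G(x,y)\le\frac C\beta\int_{-\pi}^{\pi}|k|^{-\alpha}\min\{n,|k|^{-1}\}^2\,dk\le\frac{C'}\beta\,n^{1+\alpha}.$$
This forces $\beta_c<\infty$. The bound persists at $\beta_c$, because $G$ is a supremum of continuous increasing functions of $\beta$. So at $\beta_c$ we have $\sum_{|x|\le n}G(x)\le Cn^\alpha$, and monotonicity gives $G(n)\le Cn^{\alpha-1}$.

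By continuity in $\beta$, we have $\phi_{\beta_c}(S)\ge1$ for every $S$. Averaging this over $S=\Lambda_k$, $n<k\le2n$, gives
$$1\le Cn^{-\alpha}\sum_{|x|\le2n}G(x).$$
Therefore, for a large constant $A$, we have $\sum_{n<|x|\le An}G(x)\ge n^\alpha$. Monotonicity then gives $G(n)\ge n^{\alpha-1}/(2A)$. $\square$

## Appendix. Proofs of the technical tools

We work on a finite graph with couplings $J_{uv}\ge0$, and then pass to the limit.

### A.1. Duplication

The substitution $\theta=\varphi+\xi$, $\theta'=\varphi-\xi$ preserves Haar measure. It turns the weight of the two copies into
$$\exp\sum_{\{u,v\}}2J_{uv}\cos(\varphi_u-\varphi_v)\cos(\xi_u-\xi_v).$$
This is a positive combination of kernels $f(\varphi)f(\xi)$. The same is true of
$$\cos n\cdot\theta'-\cos n\cdot\theta=2\sin(n\cdot\varphi)\sin(n\cdot\xi),$$
and hence of $X'-X$ and $E'_{ab}-E_{ab}$. Thus the bilinear form
$$(\Phi,\Psi)\mapsto\mathbb E[N\,\Phi(\varphi)\Psi(\xi)]$$
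is symmetric and positive semidefinite for each of $N=1$, $N=X'-X$ and $N=(E_{ab}-E'_{ab})(X-X')$. We apply Cauchy–Schwarz to these three forms.

- For the first form, take $\Phi=\cos((n+n')\cdot\varphi)$ and $\Psi=\cos((n-n')\cdot\xi)$. Its value is $c(n)c(n')$, and the diagonal values are $c(n\pm n')$.
- For the second form, take the corresponding sines. Its value is $D(n)c(n')-c(n)D(n')$, and the diagonal values are $D(n\pm n')$.
- For the third form, take $\Phi=1$ and $\Psi=Y(e^{2i\xi})$, and note that $\psi\psi'=e^{2i\varphi}$ and $\psi\bar\psi'=e^{2i\xi}$.

This proves Proposition 2.1.

For the monotonicity of $G$, let $x\mapsto\bar x$ be the reflection in a half-integer coordinate plane, and take a symmetric volume. For $x$ on one side, write $\theta_x=\varphi_x+\xi_x$ and $\theta_{\bar x}=\varphi_x-\xi_x$. Up to a constant, the exponent of the weight is a sum of terms $2J_{x\bar x}\cos^2\xi_x$ and
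$$2\cos(\varphi_x-\varphi_y)\big[(J_{xy}+J_{x\bar y})\cos\xi_x\cos\xi_y+(J_{xy}-J_{x\bar y})\sin\xi_x\sin\xi_y\big].$$
All coefficients are nonnegative, and every product of these trigonometric factors has a nonnegative integral. Hence
$$G(x,y)-G(x,\bar y)=2\langle\cos(\varphi_x-\varphi_y)\sin\xi_x\sin\xi_y\rangle\ge0 .$$

### A.2. The random walk representation

This is a fixed-length version of the representation in [BFS]. Expand the weight in the factors $\frac12J_{uv}\psi_u\bar\psi_v$. A term integrates to one if, at each site $u$, it contains the same number $k_u$ of factors $\psi_u$ and $\bar\psi_u$. Otherwise it integrates to zero. Write this indicator as a sum over bijections between the two kinds of factors at each site, with weight $\prod_u1/k_u!$.

In $\langle\psi_xF\rangle$, follow the bijections and the edges, starting from $\psi_x$. This produces a walk $\omega$ that ends at a factor $\bar\psi_y$ of $F$. If $\omega$ visits $u$ exactly $m$ times, removing it leaves the weight $1/(k+m)!$ at $u$ instead of $1/k!$. We use
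$$\frac{k!}{(k+m)!}=\int_{s_i\ge0,\ \sum s_i\le1}\Big(1-\sum_is_i\Big)^kds_1\cdots ds_m .$$

Accordingly, attach a time to each visit. Let $s_u\le1$ be the total time at $u$, and put $t_u=1-s_u$. Let $Z^t$, $\langle\cdot\rangle^t$ and $G^t$ refer to the couplings $J_{uv}\sqrt{t_ut_v}$. On timed walks from $x$ to $y$, define
$$d\mu_{xy}=\frac{Z^t}{Z}\prod_{\text{steps }uv}\frac{J_{uv}}2\prod_{\text{visits}}ds_i .$$
Then
$$\langle\psi_xF\rangle=\sum_y\int d\mu_{xy}\,\Big\langle\frac{\partial F}{\partial\bar\psi_y}(\sqrt t\,\psi)\Big\rangle^t .\tag{A.1}$$
In particular, $\mu_{xy}$ has mass $G(x,y)$. Ginibre's inequality now gives the first claim of Proposition 2.2. Applying that claim to $\psi_a$, and then its conjugate to $\bar\psi_b$, gives the upper bound in (2.3). The lower bound is Ginibre's inequality.

Next, cut a walk at an instant spent at $u$. Let $t$ be the profile of the first part, and divide each time of the second part by the value of $t$ at its site. The second part then has the measure $\sqrt{t_ut_y}\,\mu^t_{uy}$. By (A.1),
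$$\int s_u\,d\mu_{xy}=\int\sqrt{t_ut_y}\,G^t(u,y)\,d\mu_{xu}=\tfrac12\langle\psi_x\psi_y\bar\psi_u^2\rangle .\tag{A.2}$$
Cutting twice and using $G^t\le G$ gives
$$\int s_us_v\,d\mu_{xy}\le G(u,v)\big[G(x,u)G(v,y)+G(x,v)G(u,y)\big].$$

We can also cut at the first step that leaves a set $S$. By Ginibre's inequality, $Z^t/Z$ is nonincreasing in every coupling. For a walk inside $S$, it is therefore at most the corresponding ratio for the model on $S$. This gives the Simon–Lieb inequality
$$G(x,z)\le\tfrac12\sum_{u\in S,\,v\notin S}G_S(x,u)\,J_{uv}\,G(v,z)\qquad(x\in S,\ z\notin S).\tag{A.3}$$

*Proof of Proposition 2.3.* Sample a timed walk from the probability measure $\operatorname{avg}_{x,y\in Q}\mu_{xy}/\langle X\rangle$. For $e=\{u,v\}\in\mathcal E$, put $q_e=(s_u+s_v)/2$.

Since $\sqrt{t_ut_v}\le1-q_e$, part 1 follows from (A.1) and Ginibre's inequality. Part 3 follows from the bound obtained by cutting twice.

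For part 2, expand both $\langle\psi_x\bar\psi_yE_e\rangle$ and $\langle\psi_x\psi_y\bar\psi_u\bar\psi_v\rangle$ by (A.1). In the former, walks from $x$ to the factor $\bar\psi_y$ contribute at most $G(x,y)\langle E_e\rangle$. The remaining terms add up to half of the latter. Hence
$$\mathrm{Cov}(E_e,\psi_x\bar\psi_y)\le\tfrac12\langle\psi_x\psi_y\bar\psi_u\bar\psi_v\rangle .$$
Ginibre's inequality also gives
$$2G(u,v)\langle\psi_x\psi_y\bar\psi_u\bar\psi_v\rangle\le\langle\psi_x\psi_y\bar\psi_u^2\rangle+\langle\psi_x\psi_y\bar\psi_v^2\rangle .$$
Together with (A.2), these two inequalities prove part 2.

As $V\uparrow\mathbb Z^d$, take a weak subsequential limit of the law of $q$ on $[0,1]^{\mathcal E}$. A weakening is a bounded local change of density, so $\langle X\rangle_q$ converges uniformly in $q$. All three inequalities pass to the limit. $\square$

### A.3. Proof of Proposition 2.4

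The Lee–Yang theorem for plane rotators ([Du], [LS]; see also [LY, Theorem 1.1]) states that the partition function is nonzero if the field at every site satisfies $\operatorname{Re}H_x^1>|\operatorname{Im}H_x^2|$. In our variables, it says that
$$P(h,k)=\Big\langle\exp\sum_{x\in Q}(h_x\psi_x+k_x\bar\psi_x)\Big\rangle\ne0\quad\text{when all }\operatorname{Re}h_x,\operatorname{Re}k_x>0 .$$
Hurwitz's theorem allows zero fields outside $Q$ and the infinite-volume limit. The function $\langle e^{zW}\rangle$ is even and of exponential type. Hadamard's theorem therefore gives the product formula and the cumulant bounds, as in [Ne].

In each single variable, $P$ and its partial derivatives have order at most $1/2$. Indeed, the $n$-th Fourier coefficient of $\exp(Ae^{i\theta}+Be^{-i\theta})$ is $O(C^n/n!)$. These functions thus have genus zero, so $\operatorname{Re}(\partial_{h_a}P/P)\ge0$ on the product of half-planes. The inequality is strict at positive real points, and hence everywhere by the minimum principle. So $\partial_{h_a}P$ is zero-free there, and the same argument applies to it.

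It follows that
$$A_1(z)=\frac{\langle\psi_ae^{zW}\rangle}{\langle e^{zW}\rangle},\qquad A_2(z)=\frac{\langle\psi_a\bar\psi_be^{zW}\rangle}{\langle\psi_ae^{zW}\rangle}$$
are odd real meromorphic functions with positive real part on the right half-plane. By the Nevanlinna representation, each has the form
$$c_0z+\sum_j\frac{c_jz}{z^2+y_j^2},\qquad c_j\ge0,\quad y_j\ge0 .$$
For $A_1$, all $y_j\ge\zeta_1$, so $A_1$ has no zero in $0<|z|<\zeta_1$. For $A_2$, each $y_j$ is therefore either $0$ or at least $\zeta_1$.

Comparing term by term, we get $|A_i(z)|\le\frac53A_i(|z|)$ for $0<|z|\le\zeta_1/2$. Multiplying the two bounds and symmetrizing in $a,b$ gives $|H(z)|\le3H(|z|)$. $\square$
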